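# A 4k − 6 theorem for orderable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freiman, Herzog, Longobardi, Maj, Plagne, Robinson and Stanchescu described the $k$-element subsets $S$ of an orderable group that generate a non-abelian group and satisfy $|S^2|=3k-2$. We prove a structure theorem for the whole range $|S^2|\le 4k-6$, for every $k$. In particular $\langle S\rangle$ is metabelian in this range, which is false at $4k-5$. When $|S^2|<10(k-1)/3$, we place $S$ in one or two short progressions.

## 1. Introduction

A group is *orderable* if it has a total order invariant under left and right multiplication. We write $g^x=x^{-1}gx$, $[g,x]=g^{-1}g^x$ and $S^2=\{gh:g,h\in S\}$. A set is called *abelian* if it generates an abelian group. Throughout, $S$ is a finite subset of an orderable group and $k=|S|$.

### Previous results

- A non-abelian $S$ has $|S^2|\ge 3k-2$ (Freiman, Herzog, Longobardi and Maj [1]).
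- The main theorem of [2] describes the non-abelian $S$ with $|S^2|=3k-2$. For $k\ge5$, either $S=\{u,\dots,uc^{i-1}\}\cup\{v,\dots,vc^{j-1}\}$ with $[u,v]=c^{\pm1}$ commuting with $u$ and $v$, or $S=\{x,xc,\dots,xc^{k-1}\}$ with $c^x=c^2$ or $(c^2)^x=c$. The nilpotent case is in [5].
- Beyond $3k-2$, the best general result I know is [3, Theorem 6]. It says that if $|S^2|=3k-2+t$ and $k\ge 2^{t+2}$, then $\langle S\rangle$ is metabelian, and of class at most 2 if the ambient group is nilpotent. This reaches about $3k+\log_2k$. By [3, Theorem 7], there are sets with $|S^2|=4k-5$ that generate non-soluble groups.
- For subsets of one particular monoid, $BS^+(1,2)$, the range $|S^2|<3.5k-4$ is treated in [4]. Recent work on right-ordered groups [6] concerns $|S^2|\le 3k-3$.

### New results

**Theorem 1.** *Let $S$ be non-abelian with $|S^2|\le 4k-6$. Then one of the following holds, for suitable elements of $\langle S\rangle$ with $c\neq1$.*

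**(H)** *$S\subseteq x\langle c,d\rangle$, where $[c,d]=[c,x]=1$ and $d^x=dc^m$ with $m\ne0$. If $S$ meets exactly $s$ cosets of $\langle c\rangle$, then $|S^2|\ge(4-2/s)k-3$.*

**(B)** *$S\subseteq\{x,xc,\dots,xc^{\ell-1}\}$, where $\ell=|S^2|-2k+2$, and $c^x=c^2$ or $(c^2)^x=c$.*

**(D)** *$S\subseteq u\langle c\rangle\cup v\langle c\rangle$, where $u,v\in S$, $[u,c]=1$, $[u,v]\in\langle c\rangle$, and $(c^r)^v=c^{r'}$ for distinct coprime positive integers $r,r'$. With $h=\max(r,r')$, we have $|S^2|\ge 4k-4-\lceil (k-1)/h\rceil$.*

**(F)** *$S$ lies in $y\langle c,c^y\rangle$ or in $y^{-1}\langle c,c^y\rangle$, where $c^{y^2}=cc^y=c^yc$. Here $|S^2|\ge10(k-1)/3$, and $k\le k_0$ for an absolute constant $k_0$.*

**Corollary 2.** *Suppose $|S^2|\le4k-6$. Then $\langle S\rangle$ is metabelian, and if it is nilpotent it has class at most 2. If it is not nilpotent, $k>k_0$ and $|S^2|<3.5k-4$, then (B) holds.*

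**Theorem 3.** *Let $S$ be non-abelian with $|S^2|=3k-2+t$ and $k\ge3t+5$; equivalently, $|S^2|<10(k-1)/3$. Then one of the following holds.*

1. *$S\subseteq\{u,uc,\dots,uc^{i-1}\}\cup\{v,vc,\dots,vc^{j-1}\}$, where $c$ commutes with $u$ and $v$, $[u,v]=c^{\pm m}$, $m\ge1$, and $i+j+m\le k+t+1$.*
2. *$S\subseteq\{x,xc,\dots,xc^{k+t-1}\}$, where $c^x=c^2$ or $(c^2)^x=c$.*

The case $t=0$ of Theorem 3 is the classification of [2] for $k\ge5$. Corollary 2 replaces the condition $k\ge2^{t+2}$ of [3] by the optimal condition $k\ge t+4$. Section 9 shows that the bound $4k-6$ and the coefficient $10/3$ cannot be improved. We do not compute $k_0$, and it plays no part in Theorem 3.

The method of deleting an extreme element comes from [1, 3]. The commutator argument in Lemma 4 extends one used for three-element sets in [3, Proposition 2].

## 2. Tools

We use these standard facts about ordered groups (see [12]).

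**(O1)** They are torsion-free. If $g^i$ commutes with $h^j$ and $ij\ne0$, then $g$ commutes with $h$.

**(O2)** For finite non-empty $X,Y$ we have $|XY|\ge|X|+|Y|-1$. If $g$ does not centralize $X$, then $|gX\cup Xg|\ge|X|+1$, since an order-preserving permutation of $X$ is trivial.

**(O3)** A non-trivial finitely generated ordered group $H$ has a largest proper convex subgroup $K$. It is invariant under order-preserving automorphisms. The ordered group $H/K$ embeds in $\mathbb R$, and these automorphisms act on it by positive scalars.

For $c\ne1$ in an ordered group $\Gamma$, put
$$R(c)=\{g\in\Gamma:g^n\in\langle c\rangle\text{ for some }n\ge1\}.$$
By (O1), this is an abelian subgroup of rank one, centralized by every element that commutes with $c$. If $\langle c\rangle^g\cap\langle c\rangle\ne1$, then $g$ normalizes $R(c)$.

We also use the following results. For a set $A$ of numbers, $\lambda A$ denotes the dilate $\{\lambda a:a\in A\}$.

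**(T1)** [1] A finite non-abelian subset $X$ of an ordered group has $|X^2|\ge3|X|-2$. If $|X^2|\le3|X|-4$, then $X$ lies in a progression $\{x,xc,\dots\}$ of $|X^2|-|X|+1$ terms with $[x,c]=1$. This includes Freiman's $3k-4$ theorem.

**(T2)** [4] Let $A\subset\mathbb Z$ have $k$ elements. For integers $r\ge3$, $|A+rA|\ge4k-4$. For $r=2$, if $|A+rA|<4k-4$, then $A$ lies in an arithmetic progression of $|A+rA|-2k+2$ terms.

**(T3)** (Lev–Smeliansky [9], Stanchescu [10]; stated in this form in [4].) Let $X,Y\subset\mathbb Z$ be finite, each with minimum 0, and with maxima $\ell_X\ge\ell_Y$. Put $\delta=1$ if $\ell_X=\ell_Y$ and $\delta=0$ otherwise.

- If $\ell_X\le|X|+|Y|-2-\delta$, then $|X+Y|\ge\max(\ell_X+|Y|,\ell_Y+|X|)$.
- If $\ell_X\ge|X|+|Y|-1-\delta$ and $\gcd X=1$, then $|X+Y|\ge|X|+2|Y|-2-\delta$.

**(T4)** (Krachun–Petrov [7]; see also [8].) For $\tau=(1+\sqrt5)/2$ and finite $A\subset\mathbb R$,
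$$|A+\tau A|\ge(1+\tau)(1+\tau^{-1})|A|-o(|A|)=(2+\sqrt5)|A|-o(|A|).$$
This is used only for the existence of $k_0$.

Call a finite set $X$ **small** if $|X^2|\le4|X|-6$.

## 3. Deleting the least element

Let $\varphi$ be an order-preserving automorphism of an ordered group, and let $A=\{1=a_1<a_2<\dots<a_k\}$ with $k\ge3$. Put $b_i=\varphi(a_i)$, $B=\varphi(A)$, $a=a_2$ and $b=b_2$. Let $A^+=A\setminus\{1\}$ and $B^+=B\setminus\{1\}$, and define
$$E=BA\setminus B^+A^+=(A\cup B)\setminus B^+A^+.$$
Since $\min B^+A^+=ba$, we have $1,a,b\in E$. Each element of $(A\cup B)\setminus E$ is a product $b'a'$ of strictly smaller elements $b'\in B^+$ and $a'\in A^+$. So $A\cup B$ lies in the monoid generated by $E$.

**Lemma 4.** *Suppose $|E|\le3$.*

*(i) Suppose $a\ne b$ and $a_3\le b_3$. Then $[a,b]=1$, $A\subseteq\langle a,b\rangle$, and either $b=a^r$ with $r\ge2$ or $\varphi(b)=b^na$ with $n\ge1$. Every $g\in A\setminus\{1,a,b\}$ with $g\le b_3$ lies in $bA^+$. Moreover, one of the following holds:*

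- *$a_3=b$ and $b^{-1}\varphi(b)\in A$;*
- *$a_3=ba$, $b\notin A$ and $\varphi(b)\in A$.*

*(ii) Suppose $a=b$, $A\not\subseteq\langle a\rangle$, and the least element $e$ of $(A\cup B)\setminus\langle a\rangle$ lies in $A$. Then $A$ lies in the monoid generated by $a$ and $e$, and $\varphi(e)=a^me$ for some $m\ge0$.*

*Proof.* (i) Here $E=\{1,a,b\}$. Suppose $g\in(A\cup B)\setminus E$ and $g\le b_3$. In a factorization $g=b'a'$ we have $b'<b_3$, so $b'=b$ and $g\in bA^+$. Hence $a_3\in\{b,ba\}$. By induction, every element of $A^+$ not exceeding $b_3$ has the form $b^ja$ with $j\ge0$ or $b^j$ with $j\ge1$. The latter form occurs only if $b\in A$, that is, only if $a_3=b$.

Since $b_3>b$ and $b_3\ge a_3>a$, we have $b_3\notin E$. So $b_3=bw$, where $w\in A^+$ has one of these two forms. There are three possibilities.

- $a_3=b$ and $w=b^{r-1}$ with $r\ge2$. Then $\varphi(b)=b^r$, so $b=a^r$.
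- $a_3=b$ and $w=b^{n-1}a$ with $n\ge1$. Then $\varphi(b)=b^na$.
- $a_3=ba$ and $w=b^na$ with $n\ge0$. Then $\varphi(b)=b(b^na)b^{-1}$.

In the last two cases, $\varphi([a,b])$ is conjugate to $[b,b^na]=[a,b]^{-1}$. Both $\varphi$ and conjugation preserve the order, so $[a,b]=1$. In the last case this gives $\varphi(b)=w$. There $n\neq0$, since $\varphi$ cannot interchange $a$ and $b$.

(ii) By its minimality, $e\in E$, so $E=\{1,a,e\}$. The elements of $B$ below $\varphi(e)$ are non-negative powers of $a$. By induction, every element of $A\cup B$ not exceeding $\varphi(e)$ is $a^j$ or $a^je$ with $j\ge0$. Since $\varphi(e)\notin\langle a\rangle$, the claim follows. ∎

We apply the lemma as follows. Let $S$ be non-abelian with $k\ge3$. Put
$$x=\min S,\qquad T=S\setminus\{x\},\qquad A=x^{-1}S,\qquad\varphi(g)=g^x.$$
Then $S^2\setminus T^2=x^2E$. If $a=b$, then $A\not\subseteq\langle a\rangle$, because $S$ is non-abelian.

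Passing to the opposite group, with the same order, replaces the pair $(A,B)$ by $(\varphi^{-2}(B),\varphi^{-2}(A))$. Therefore:

> **(∗)** If $|S^2\setminus T^2|\le3$, then, after passing to the opposite group if necessary, part (i) or part (ii) of Lemma 4 applies.

## 4. A coarse classification

Let $S$ be non-abelian and $\Gamma=\langle S\rangle$. Call $S$ **tame** if it lies in a coset $xM$, with $x\in S$, of a normal subgroup $M$ of $\Gamma$ of one of the following kinds.

- **(h)** $M$ is abelian of rank two, and $x$ acts on it unipotently.
- **(b)** $M$ is abelian of rank one, and $x$ or $x^{-1}$ acts on it by $g\mapsto g^r$ for an integer $r\ge2$.
- **(f)** $M=\langle c,c^y\rangle$ is abelian, where $y=x^{\pm1}$ and $c^{y^2}=c(c^y)^n$ for some $n\ge1$.
- **(d)** $M=\langle u^{-1}v\rangle N$, where $N$ is an abelian normal subgroup of rank one with $\Gamma/N$ abelian, $u\in S$ centralizes $N$, and $v\in S$ does not.

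Tameness is unchanged on passing to the opposite group. We need two further observations.

**(I)** *If $U\subseteq S\subseteq U^2U^{-1}$ and $U$ is tame, then $S$ is tame.* Indeed, $U$ and $S$ generate the same group and lie in the same coset of $M$.

**(II)** *Suppose the non-abelian set $S$ satisfies the conditions of (d), except that $v$ centralizes $N$. Then $S$ is tame of kind (h).* Indeed, $M$ is then abelian. The element $u$ acts trivially on $N$ and on $M/N$, but not on $M$. This forces $M$ to have rank two.

**Lemma 5.** *Let $S=T\sqcup\{y\}$ be small and non-abelian.*

*(i) If $T$ is abelian, then $S$ is tame. Moreover, $T$ lies in a coset of an abelian subgroup that contains the commutator subgroup $\Gamma'$.*

*(ii) If $T$ is non-abelian and $y=\min S$, then $y\in T^2T^{-1}$.*

*Proof.* (i) Neither $y$ nor $y^2$ centralizes $T$. Hence $S^2$ is the disjoint union of $T^2$, $yT\cup Ty$ and $\{y^2\}$. Using (O2), we get
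$$|T^2|\le3|T|-4,\qquad |yT\cup Ty|\le2|T|-2.$$
By (T1), $T$ lies in a coset of $\langle c\rangle$ for some $c\in\langle T\rangle$. The second inequality gives distinct $u,u'\in T$ with $u^y,u'^y\in T$. Thus $y$ normalizes $N=R(c)$, and $[u,y]\in N$. Also $T\subseteq uN$, and $u$ centralizes $N$. So $N$ is normal in $\Gamma$ with abelian quotient, and (d) or (II) applies with $v=y$.

(ii) Otherwise $T^2$, $yT$ and $\{y^2\}$ are disjoint, and $|S^2|\ge(3k-5)+(k-1)+1=4k-5$. ∎

**Proposition 6.** *Every small non-abelian set is tame.*

*Proof.* Let $S$ be a counterexample of least size. Reversing the order if necessary, we may assume that if $x=\min S$ is central in $\Gamma$, then so is $\max S$.

By Lemma 5(i), deleting any one element of $S$ leaves a non-abelian set. If $T=S\setminus\{x\}$ were small, it would be tame, and so would $S$ by Lemma 5(ii) and (I). Hence $|S^2\setminus T^2|\le3$, and (∗) applies.

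In case (i) of Lemma 4, $S$ is tame: of kind (b) with $M=R(a)$, or of kind (f) with $M=\langle a,b\rangle$. So we are in case (ii). Thus $x,xa,xe\in S$, the set $A=x^{-1}S$ lies in the monoid generated by $a$ and $e$, and
$$a^x=a,\qquad e^x=a^me,\qquad m\ge0.$$
If $e$ normalizes $N=R(a)$, then (d) or (II) applies with $u=x$ and $v=xe$. So it does not, and $\langle a\rangle^e\cap\langle a\rangle=1$. Equivalently,
$$\text{the elements }a^iea^j,\ (i,j)\in\mathbb Z^2,\text{ are pairwise distinct.}\tag{1}$$

**Step 1. The group $H=\langle a,e\rangle$ has a homomorphism $\deg:H\to\mathbb Z$ with $\deg a=0$ and $\deg e=1$.**

Let $\pi:H\to\mathbb R$ be the non-zero, non-decreasing homomorphism given by (O3).

Suppose $m>0$. Since $\varphi(H)=H$, we have $\pi\circ\varphi=\rho\pi$ for some $\rho>0$. If $\pi(a)\ne0$, then $\varphi(a)=a$ gives $\rho=1$, and then $\varphi(e)=a^me$ gives $m\pi(a)=0$, a contradiction. So $\pi(a)=0$, and we take $\deg=\pi/\pi(e)$.

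Suppose $m=0$. Then $x$ is central, so $z=\max A$ is central by our choice of order. Also $\pi(z)>0$, since $z\ge e>a>1$. It suffices to show that $H/H'$ has rank two, for then it is free abelian on $a$ and $e$.

Assume it does not. Then $\pi(H)$ is infinite cyclic. The kernel $K$ of $\pi$ is non-trivial, because $H$ is non-abelian by (1). The subgroup $K\times\langle z\rangle$ has finite index in $H$, so $K$ is finitely generated. Let $K_0$ be the largest proper convex subgroup of $K$. By (O3), $H$ acts on $K/K_0$ by positive scalars. The finite-index subgroup $K\langle z\rangle$ acts trivially, so $H$ acts trivially. Thus $H/K_0$ is central-by-cyclic, hence abelian, and it has rank at least two. This is a contradiction.

**Step 2. Products of degree zero and one.**

We have $\deg\circ\varphi=\deg$. Assign the degree $\deg g$ to elements $xg\in S$ and $x^2g\in S^2$. Degrees are then non-negative and add under multiplication. Let $S_i$ be the set of elements of $S$ of degree $i$, and put
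$$U=S\setminus S_0,\qquad p=|S_0|\ge2,\qquad q=|U|,\qquad y=xe\in S_1.$$
We have $S_0=\{xa^l:l\in I\}$ with $\{0,1\}\subseteq I\subset\mathbb Z_{\ge0}$. Also $S_1=\{xa^iea^j:(i,j)\in V\}$ for some $V\subset\mathbb Z^2$. Now
$$(xa^l)(xa^iea^j)=x^2a^{i+l}ea^j,\qquad (xa^iea^j)(xa^l)=x^2a^{i+m}ea^{j+l}.\tag{2}$$
By (1), the set $D=S_0S_1\cup S_1S_0$ is in bijection with $V+L$, where $L=(I\times\{0\})\cup(\{m\}\times I)$.

The set $L$ has at least $2p-1$ points and is not collinear. So the union of two distinct translates of $L$ has at least $|L|+2$ points. Hence
$$|S_0^2|\ge2p-1,\qquad |D|\ge2p-2+|S_1|,\qquad |D|\ge2p+1\ \text{ if }|S_1|\ge2.\tag{3}$$
By (1) and (2), $y$ commutes with no non-trivial power of $a$, and with no element of $P=S_0\setminus\{x\}$.

**Step 3. The set $U$ is non-abelian.**

Suppose $U$ is abelian. Since $y\in U$, we have $\langle a\rangle\cap\langle U\rangle=1$ and $P\cap\langle U\rangle=\emptyset$. So the $pq$ products in $S_0U$ are distinct, and $PU$ is disjoint from $U^2$.

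Choose $w=xa^iea^j\in S_1$ with $j$ maximal. By (2), $wP$ is disjoint from $S_0U$. Taking degrees into account, the four sets $S_0^2$, $PU$, $wP$ and $xU\cup U^2$ are pairwise disjoint. Thus
$$|S^2|\ge2p-1+(p-1)(q+1)+|xU\cup U^2|.$$

If $p\ge3$, then $(p-1)(q+1)=2k-4+(p-3)(q-1)\ge2k-4$. Also $|xU\cup U^2|\ge2q$ by (O2). So $|S^2|\ge4k-5$.

If $p=2$, then $U\cup\{x\}=S\setminus\{xa\}$ is non-abelian, so $xU$ is disjoint from $U^2$. Then $|S^2|\ge3+(q+1)+(3q-1)=4k-5$.

Both conclusions contradict smallness.

**Step 4. Conclusion.**

First we show $S\subseteq U^2U^{-1}$. Otherwise $gU\cap U^2=\emptyset$ for some $g\in S_0$. Then $S_0^2$, $D$, $g(U\setminus S_1)$ and $U^2$ are disjoint. By (3) and (T1),
$$|S^2|\ge(2p-1)+(2p-2+|S_1|)+(q-|S_1|)+(3q-2)=4k-5,$$
a contradiction.

Next we show $|S^2\setminus U^2|\ge4p$. If $|S_1|\ge2$, this follows from (3). If $S_1=\{y\}$, then (3) supplies $4p-2$ elements, and we need two more.

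Choose $w\in U\setminus\{y\}$ of least degree $j\ge2$. Every element of $U^2\setminus\{y^2\}$ has degree greater than $j$. So it suffices to find two elements of $S_0w\cup wS_0$ other than $y^2$. If $w$ does not centralize $S_0$, this set has at least $p+1\ge3$ elements. If $w$ centralizes $S_0$, the $p\ge2$ elements of $S_0w$ commute with $a$, whereas $y^2$ does not, by (O1).

It follows that $U$ is small. It is non-abelian, so it is tame by minimality. By (I), $S$ is tame, a contradiction. ∎

## 5. Kind (d): only two cosets occur

Fix $\Gamma,N,M,u,v$ as in (d), and identify $N$ with a subgroup of $\mathbb Q$. Conjugation by $g$ multiplies $N$ by a positive rational $\chi(g)$, and $\chi$ is a homomorphism. Since $\chi(u)=1\ne\chi(v)$, two elements of $uM$ have the same value of $\chi$ exactly when they lie in the same coset of $N$. Let $h(g)$ be the larger of the numerator and denominator of $\chi(g)$ in lowest terms.

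**Lemma 7.** *Let $P\subseteq uN$ and $Q\subseteq yN$, where $y\in Q$ and $\chi(y)\ne1$. Put $p=|P|\ge1$, $q=|Q|$ and $\ell=|P^2|-p+1\ge p$. Then*
$$|Q^2|\ge3q-2,\qquad |PQ\cup QP|\ge|Py\cup yP|+q-1.\tag{4}$$
*If $P\cup Q$ is small, then $p\ge3$, and every $g$ with $\chi(g)\ne1$ satisfies*
$$|Pg\cup gP|\ge\max\bigl(p+1,\ 2p-\lceil\ell/h(g)\rceil\bigr).\tag{5}$$

*Proof.* Distinct elements of $Q$ do not commute, so (T1) gives the first inequality. Write $Q=yC$ with $C\subseteq N$. Since $P$ centralizes $N$, we have $PQ\cup QP=(Py\cup yP)C$, which gives the second.

Now let $P\cup Q$ be small. The sets $P^2$, $PQ\cup QP$ and $Q^2$ are disjoint. If $p=1$, they contain at least $4q-1=4(p+q)-5$ elements, so $p\ge2$. Then no $g$ with $\chi(g)\ne1$ centralizes $P$, so $|Pg\cup gP|\ge p+1$.

Smallness and (4) now give $|P^2|\le3p-4$. So $p\ge3$, and by (T1), $u^{-1}P$ lies in an $\ell$-term arithmetic progression in $\mathbb Q$, say with difference $\delta$. The set $u^{-1}P^g$ lies in one with difference $\chi(g)\delta$. Two such progressions share at most $\lceil\ell/h(g)\rceil$ terms. This proves (5). ∎

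**Proposition 8.** *If $W\subseteq uM$ is small and non-abelian, and $1\in\chi(W)$, then $|\chi(W)|\le2$.*

*Proof.* Take a counterexample $W$ of least size. Reorder $\Gamma$ by comparing values of $\chi$ first and using the old order to break ties. This order is again invariant on both sides. Reversing it if necessary, we may assume that $x=\min W$ has $\chi(x)\ne1$. Put $T=W\setminus\{x\}$.

Suppose $|W^2\setminus T^2|\le3$, and apply (∗). Note that $\chi\circ\varphi=\chi$.

- In case (i), either relation gives $\chi(a)=\chi(b)=1$. So $\chi$ is constant on $W$, a contradiction.
- In case (ii), $a\ne1$ commutes with $x$, so $a\notin N$ and hence $\chi(a)\ne1$. The relation $e^x=a^me$ forces $m=0$, so $x$ centralizes $W$. But $\langle W\rangle'$ is a non-trivial subgroup of $N$, which contradicts $\chi(x)\ne1$.

Hence $T$ is small. If $T$ were abelian, Lemma 5(i) would put it in a coset of a subgroup centralizing $\langle W\rangle'$. Then $\chi$ would be constant on $T$, which is impossible. So $T$ is non-abelian.

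By minimality, $T=P\cup Q$ as in Lemma 7. Put $\mu=\chi(y)$. By Lemma 5(ii), $\chi(x)\in\{\mu^{-1},\mu^2\}$. We show that $|W^2|\ge4p+4q-1=4|W|-5$ by counting products according to their value of $\chi$.

If $\chi(x)=\mu^{-1}$, count $\{x^2\}$, $Px\cup xP$, $P^2$, $PQ\cup QP$ and $Q^2$. This gives
$$|W^2|\ge1+(p+1)+(2p-1)+(p+q)+(3q-2)=4p+4q-1.$$

If $\chi(x)=\mu^2$, count the five disjoint sets
$$P^2,\qquad PQ\cup QP,\qquad Q^2\cup Px\cup xP,\qquad Qx\cup xQ,\qquad\{x^2\}.$$
For $q=1$ we get at least $(2p-1)+2(p+1)+2=4p+3$ elements, as required.

For $q\ge2$ we have $|Qx\cup xQ|\ge q+1$. Since $h(y)\ge2$ and $h(x)\ge4$, (4) and (5) give
$$|W^2|\ge3p+2q+\lfloor\ell/2\rfloor+\max\bigl(3q-2,\ 2p-\lceil\ell/4\rceil\bigr).$$
If $2q\ge p+2$, then $\lfloor\ell/2\rfloor+3q-2\ge p+2q-1$. If $2q\le p+1$, then $\lfloor\ell/2\rfloor+2p-\lceil\ell/4\rceil\ge2p\ge p+2q-1$. Either way $|W^2|\ge4p+4q-1$, a contradiction. ∎

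## 6. Kind (f): only the golden ratio occurs

Let $n\ge1$, and let $\lambda$ be the positive root of $\lambda^2=n\lambda+1$. It is irrational.

Apply Section 3 to $(\mathbb R,+)$, with $\varphi$ multiplication by $\lambda$, and a set normalized as $A=\{0<1<a_3<\cdots\}$. Deleting $0$ from $A$ removes at least three elements of $A+\lambda A$. If it removes exactly three, then Lemma 4(i) gives the following.

**(R1)** Every element of $A\cup\lambda A$ other than $0,1,\lambda$ lies in $A^++\lambda A^+$.

**(R2)** Every element of $A\cap[0,\lambda a_3]$ other than $0,1,\lambda$ lies in $\lambda+A^+$. So it has the form $j\lambda+1$ or, only if $\lambda\in A$, the form $j\lambda$.

**(R3)** Either **(α)** $a_3=\lambda$ and $(n-1)\lambda+1\in A$, or **(β)** $a_3=\lambda+1$ and $n\lambda+1\in A$.

**Proposition 9.** *If $n\ge2$, then $|A+\lambda A|\ge4|A|-5$ for every finite $A\subset\mathbb R$.*

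*Proof.* Take a counterexample of least size. It has at least three elements, and we normalize it as above.

Given a partition $A=X\sqcup Y$ into non-empty parts, call an element of $A+\lambda A$ *lost* if it is not in $Y+\lambda Y$. By minimality, at most $4|X|-1$ sums are lost. Every sum below $(1+\lambda)\min Y$ is lost. Taking $X=\{0\}$ shows that (R1)–(R3) hold.

Now take $X=\{0,1\}$, so that at most seven sums are lost.

In case (β), $a_4=2\lambda+1$ by (R2) and (R3). The seven sums
$$0,\ 1,\ \lambda,\ \lambda+1,\ 2\lambda+1,\ \lambda^2+\lambda,\ \lambda^2+\lambda+1$$
are lost. So $1+\lambda a_4=a'+\lambda a''$ for some $a',a''\in Y$. This forces $a''=a_3$ and $a'=n\lambda+2<\lambda a_3$, contradicting (R2).

In case (α), $\lambda+1\in A$, and the sums
$$0,\ 1,\ \lambda,\ \lambda+1,\ 2\lambda,\ 2\lambda+1,\ \lambda^2,\ \lambda^2+1$$
are lost. They are distinct if $n\ge3$. So $n=2$, and exactly seven of them are distinct. Then $2\lambda\notin A$, since otherwise $3\lambda$ would also be lost. Thus the elements of $A$ below $\lambda^2=2\lambda+1$ are $0,1,\lambda,\lambda+1$.

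Now take $X=\{0,1,\lambda,\lambda+1\}$, so that at most 15 sums are lost. We have $\lambda X=\{0,\lambda,2\lambda+1,3\lambda+1\}$. The set $X+\lambda X$ has 11 elements, the largest being $4\lambda+2$. Since $11>4\cdot4-6$, the set $Y$ is non-empty. Let $y=\min Y$.

If $y>2\lambda+1$, then $\lambda y>y+3\lambda+1$. So $y+2\lambda+1$, $y+3\lambda+1$ and the four elements of $X+\lambda y$ are six further lost sums, which is too many.

Hence $y=2\lambda+1$. The set $\Sigma=(X\cup\{y\})+\lambda(X\cup\{y\})$ consists of the following 16 numbers $i+j\lambda$.

| $i$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $j$ | 0 to 2 | 0 to 4 | 2 to 6 | 5 to 7 |

All but the largest, $y+\lambda y=7\lambda+3$, are lost. So no other sum is lost. Since $16>4\cdot5-6$, the set $Y$ has a second smallest element $z$. Every sum outside $\Sigma$ lies in $Y+\lambda Y$, and is therefore at least $z+\lambda y$. Hence $z+\lambda X\subseteq\Sigma$, and the table gives
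$$z\in\{3\lambda+1,\ 3\lambda+2,\ 4\lambda+2\}.$$

In these three cases take $g=1$, $0$, $1$ respectively. Then $g+\lambda z\notin\Sigma$, so it equals $z'+\lambda z''$ with $z',z''\in Y$. Since $z'>g$, we have $z''=y$. This gives $z'=2\lambda+2$, $3\lambda+1$, $5\lambda+3$ respectively.

In the first two cases $y<z'<z$, which is impossible. In the third, the sum $z'+\lambda\cdot\lambda=7\lambda+4$ lies outside $\Sigma$ and below $z+\lambda y=9\lambda+4$, which is also impossible. ∎

**Proposition 10.** *If $A\subset\mathbb R$ has $k\ge2$ elements, then $|A+\tau A|\ge10(k-1)/3$.*

*Proof.* Write $A=\{a_1<\dots<a_k\}$ and $g_i=a_{i+1}-a_i$. Delete $a_1,\dots,a_{k-2}$ in turn. Each deletion removes at least three sums, and four sums remain at the end. Call $i$ *cheap* if deleting $a_i$ removes exactly three. We show that no three consecutive indices are cheap.

If $i$ is cheap, the normalized tail $\{a_i,a_{i+1},\dots\}$ begins $0,1,\tau$ in case (α) and $0,1,\tau^2$ in case (β). So $g_{i+1}/g_i$ is $\tau^{-1}$ or $\tau$ respectively. By (R1), a fourth element of the tail is at least $1+\tau$ in case (α), and at least $\tau^2+\tau$ in case (β). Thus
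$$g_{i+2}\ge g_{i+1}\quad\text{if $i$ is cheap and }i\le k-3.\tag{6}$$

Suppose $i-1$, $i$ and $i+1$ are cheap. By (6), both $i$ and $i+1$ fall under (β). So the normalized tail at $i$ begins $0,1,\tau^2,2\tau^2$.

By (R1), $2\tau^3=a'+\tau a''$ with $a',a''$ positive elements of this tail. Then $a''\in\{1,\tau^2\}$, so $a'\in\{\tau^4,\tau^3\}$. Since $\tau^2<\tau^3<2\tau^2$, the tail must contain $\tau^4=2\tau^2+\tau$. Its fourth gap is then at most $\tau$, while its third gap is $\tau^2$. This contradicts (6) for $i+1$.

Therefore $|A+\tau A|\ge4+3(k-2)+\lfloor(k-2)/3\rfloor\ge10(k-1)/3$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

By Proposition 6, $S$ is tame. When $M$ is abelian, write it additively and put $S=xA$. Then $|S^2|=|A+A^x|$.

**Kind (b).** The set $A$ lies in a cyclic group, and $|S^2|=|A+rA|$. By (T2), $r=2$ and (B) holds.

**Kind (f).** The group $M$ is a non-zero cyclic $\mathbb Z[\lambda]$-module and is torsion-free as a group. So $M\cong\mathbb Z[\lambda]$, and $|S^2|=|A+\lambda^{\pm1}A|=|A+\lambda A|$. Proposition 9 gives $n=1$. Proposition 10 and (T4) give the rest of (F), since $2+\sqrt5>4$.

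**Kind (d).** By Proposition 8, $S=P\cup Q$ with $P\subseteq uN$ and $Q\subseteq vN$. The sets $u^{-1}P$ and $v^{-1}Q$ and the element $[u,v]$ generate a cyclic subgroup $\langle c\rangle$ of $N$. This gives the form stated in (D), with $h=h(v)$. By Lemma 7,
$$|S^2|\ge3p+4q-4+\ell-\lceil\ell/h\rceil\ge4k-4-\lceil p/h\rceil.$$
Since $p\le k-1$, (D) follows.

**Kind (h).** The group $\Gamma$ is finitely generated and nilpotent of class two, so $M\cong\mathbb Z^2$. A suitable basis $c,d$ of $M$ gives the form stated in (H). It remains to prove the inequality, which has an abelian analogue in [11]. Since $S$ is non-abelian, $s\ge2$. For $s=2$ the inequality follows from (T1), so let $s\ge3$.

Write $S=S_1\cup\dots\cup S_s$, where $S_i=\{xd^{t_i}c^j:j\in A_i\}$ and $t_1<\dots<t_s$. Put $n_i=|A_i|$. Then
$$|S_iS_j\cup S_jS_i|=|A_i+A_j+\{mt_i,mt_j\}|.$$
This is at least $n_i+n_j$ if $i\ne j$, and at least $2n_i-1$ if $i=j$.

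Along a chain of pairs $(i,j)$ that increases one coordinate at each step, these sets lie in distinct cosets of $\langle c\rangle$. We use three chains:

- $(1,1),(1,2),(2,2),(2,3),(3,3),\dots,(s,s)$;
- $(1,1),(1,2),(1,3),(2,3),(2,4),(3,4),\dots,(s-2,s),(s-1,s),(s,s)$;
- $(1,1),(1,2),(2,2),\dots,(2,s-1),\dots,(s-1,s-1),(s-1,s),(s,s)$.

With $X=n_1+n_s$ and $Y=n_2+n_{s-1}$, they give respectively
$$|S^2|\ge4k-X-s,\qquad |S^2|\ge4k-Y-2,\qquad |S^2|\ge2k+X+(s-2)Y-4.$$
Adding these with weights $1$, $s-2$, $1$ gives $s|S^2|\ge(4s-2)k-3s$. This proves Theorem 1. ∎

For Corollary 2, we may assume $S$ is non-abelian. In each kind, $\Gamma$ has an abelian normal subgroup ($M$ or $N$) with abelian quotient. In kind (h), $\Gamma$ has class two. In the other kinds, some element acts non-unipotently on that subgroup, so $\Gamma$ is not nilpotent. Finally, (D) implies $|S^2|\ge3.5k-4$. ∎

## 8. Proof of Theorem 3

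We have $t\ge0$ by (T1), so $k\ge5$ and $S$ is small. Since $|S^2|<10(k-1)/3$, the bounds in Theorem 1 exclude (D), (F), and (H) with $s\ge3$. Case (B) is conclusion 2.

So assume (H) with $s=2$. Then
$$S=\{uc^n:n\in A\}\cup\{vc^n:n\in B\},\qquad [u,v]=c^{\pm m},$$
where $c$ is central in $\langle S\rangle$, $m\ge1$ and $\min A=\min B=0$. We may assume $p=|A|\ge q=|B|$, so that $p\ge t+3$. Replacing $c$ by a power, we may also assume $\gcd(A\cup B\cup\{m\})=1$. Put
$$C=B\cup(B+m),\qquad r=|C|\ge q+1,\qquad \ell=\max A,\qquad L=\max C.$$
Then $|S^2|=|A+A|+|A+C|+|B+B|$. It suffices to prove
$$|A+A|+|A+C|\ge\ell+L+2p.\tag{7}$$
Indeed, (7) gives $|S^2|\ge\ell+\max B+m+2k-1$. This is conclusion 1 with $i=\ell+1$ and $j=\max B+1$.

By (O2), $|A+C|\ge k$ and
$$\bigl(|A+A|-2p+1\bigr)+\bigl(|A+C|-k\bigr)\le t.\tag{8}$$
If $\gcd A>1$, then $C$ meets two residue classes modulo $\gcd A$. This gives $|A+C|\ge r+2p-2>k+t$, contradicting (8). So $\gcd A=1$.

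Call the integers in $[0,\ell]\setminus A$ *holes*, and let $h=\ell+1-p$ be their number. Since $|A+A|\le2p-1+t\le3p-4$, (T1) gives
$$|A+A|\ge\ell+p=2p-1+h.$$
If the first alternative of (T3) applies to $A$ and $C$, then $|A+C|\ge L+p$, and (7) follows. So assume $\max(\ell,L)\ge p+r-1-\delta$.

Suppose $L>\ell$. If $\gcd C=1$, then (T3) gives $|A+C|\ge r+2p-2>k+t$, which is impossible. Otherwise $A$ meets two classes modulo $\gcd C$, so $|A+C|\ge p+2r-2\ge k+q$. Also $|A+C|\ge|A\cup(A+L)|=2p$. Thus $q\le t$ and $p\le q+t$, which gives $k\le3t$, a contradiction.

So $L\le\ell$. Then $h\ge r-1\ge q$, and (T3) gives $|A+C|\ge p+2r-3\ge k+q-1$. By (8), $q\le h\le t-q+1$. Since $p\ge3t+5-q$, we obtain
$$p>3h,\qquad p-q>t.\tag{9}$$

We finish with a hole-counting argument in the style of Freiman [13]. Let $\alpha$ be the largest integer in $[0,\ell]$ outside $A+A$, or $-1$ if there is none. Let $\beta$ be the smallest integer in $[0,\ell]$ with $\beta+\ell\notin A+A$, or $\ell+1$ if there is none.

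At least half the integers in $[0,\alpha]$ are holes, and the same holds for $[\beta,\ell]$. By (9),
$$\alpha\le2h-1<\ell+1-2h\le\beta.$$
So these two intervals are disjoint, and $J=\{\alpha+1,\dots,\beta-1\}$ has at least $\ell+1-2h=p-h$ elements.

The set $A+A$ contains $A\cup(A+\ell)$. For each hole $n$ it also contains $n$ or $n+\ell$, and it contains both if $n\in J$. Therefore
$$|A+A|\ge\ell+p+|J\setminus A|.$$
If $A$ meets exactly $\nu$ classes modulo $L$, then $|A+C|\ge|A\cup(A+L)|\ge p+\nu$. Since $J$ is an interval, $\nu+|J\setminus A|\ge\min(L,|J|)$. Hence
$$|A+A|+|A+C|\ge\ell+2p+\min(L,p-h).$$
If the minimum were $p-h$, we would get $|S^2|\ge3k-2+p-q$, contradicting (9). So the minimum is $L$, and (7) holds. ∎

## 9. Sharpness

**The bound $4k-6$.** Take the free group on $c,y$, or a free nilpotent group of class at least three on $c,y$. Both are orderable. For $k\ge3$, the generating set $\{1,c,\dots,c^{k-2},y\}$ has $|S^2|=4k-5$ (compare [3, Theorem 7]). So Theorem 1 and the first two assertions of Corollary 2 fail at $4k-5$.

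**Type (D).** In the orderable group $\mathbb Q\rtimes\mathbb Q_{>0}$, take $S=\{1,c,\dots,c^{k-2},v\}$ with $(c^r)^v=c^{r'}$. Then $|S^2|=4k-4-\lceil(k-1)/h\rceil$, and $S$ is small once $k\ge h+2$. So the bound in (D) is attained, and every ratio $r'/r\neq1$ occurs.

**Type (H).** Work in the Heisenberg group, with $d^x=dc$. For fixed $s$, the sets $\{xd^ic^j:0\le i<s,\ 0\le j<n\}$ have $|S^2|=(4-2/s)k+O_s(1)$. So the coefficient in (H) is optimal for every $s$.

**Type (F).** The set $A=\{i+j\tau:0\le i,j\le3\}$ has $|A|=16$ and $|A+\tau A|=58=4\cdot16-6$. It gives a small set in the orderable group $\mathbb Z[\tau]\rtimes\langle\tau\rangle$, so $k_0\ge16$.

**Theorem 3.** Two full progressions with $m=t+1$ attain $i+j+m=k+t+1$. Finally, for $t\ge1$, consider in the Heisenberg group
$$S=\{xc^j:0\le j<t\}\cup\{xdc^j:0\le j\le t\}\cup\{xd^2c^j:1\le j\le t\}.$$
Here $k=3t+1$ and $|S^2|=10t+1=3k-2+t$. This set contains three pairwise non-commuting elements, so conclusion 1 fails. It contains two distinct commuting elements, so conclusion 2 fails. Thus the hypothesis $k\ge3t+5$ is optimal up to an additive constant of at most 3.
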